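\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\x}{\mathbf{x}}
\newcommand{\Ax}{A[\x]}
\newcommand{\Bx}{B[\x]}
\newcommand{\iin}[1]{\mathrm{in}(#1)}

\title{Initial Ideals, Ideal Quotients, and Flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $v: A \rightarrow B$ be a homomorphism of commutative rings with
identity, and write $v$ also for the induced map from
$\Ax = A[x_1,\ldots,x_n]$ to $\Bx$. For each $n$, fix an arbitrary
monomial order $>$, to be used over both rings. The greatest term of a
nonzero polynomial $f$, coefficient included, is denoted by $\iin{f}$.
As $f$ runs through the nonzero elements of an ideal $I$, these terms
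generate the initial ideal $\iin{I}$.

Bayer, Galligo, and Stillman, working with Noetherian $A$, proved that
the equality
\[
\iin{I}\,\Bx = \iin{I\Bx}
\]
holds for all $n$ and all $I \subset \Ax$ precisely when $B$ is flat
over $A$ (\cite{bgs93}, Thm.\ 3.6). The equality for rings of fractions
had been obtained by Gianni, Trager, and Zacharias (\cite{gtz88},
Prop.\ 3.4). Kalkbrener \cite{kal97} later studied it for individual
ideals, with $B$ a field.

Both halves of the proof in \cite{bgs93} rest on the equational
criterion for flatness. When $B$ is flat, syzygies among leading
coefficients are used to rewrite an element of $I\Bx$, and a descent in
the monomial order shows that all cancellation of leading terms can be
removed. When $B$ is not flat, an offending relation of minimal length
$r$ is encoded in $r$ binary forms of degree $r$. Nagpal and Snowden
give a short proof of a graded analogue of the first half (\cite{ns16},
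Prop.\ 5.2). They appeal to Buchberger's criterion, whose proof contains
the same descent.

In this note we give a simpler proof, based on two observations. Every
coefficient ideal of $\iin{I}$ is the kernel of a single linear map, and
the formation of this map commutes with all extensions of scalars. In
the other direction, every ideal quotient $(J:a)$ with $J$ finitely
generated is a coefficient ideal arising from linear forms in two
variables. The first observation reduces the flat case to tensoring one
exact sequence, with no rewriting and no descent. The second replaces
the forms of degree $r$ by linear forms, which record just one
coordinate of a relation. We use neither the equational criterion, nor
Buchberger's criterion, nor the fact that $>$ is a well-ordering, and
the rings need not be Noetherian.

Several ingredients come from elsewhere. Coefficient ideals are taken
from \cite{bgs93}, as is the idea of testing a shortest relation on an
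ideal in two variables. Filtering by monomials to obtain cyclic
subquotients is familiar from proofs of generic freeness. That flatness
can be recognized from the quotients $(J:a)$ is classical
(\cite{bou89}, Ch.\ 1, \S 2, Ex.\ 22); we include the short argument
rather than quote it. Our test ideals resemble the ideal $(ax-y)$ of
\cite{bgs93}, Ex.\ 3.1, and Yengui's example $(ax+1,\,b)$, discussed in
\cite{ns16}, \S 6, which yields a saturation in place of a quotient.

In \S 2, we make the two observations precise. In \S 3, we deduce the
theorem, and show by an example that one variable is too few to detect
flatness.

\section{Coefficient Ideals}

All tensor products are over $A$. An ideal $I \subset \Ax$ is stable
under multiplication by monomials, so $I\Bx$ is the $B$-linear span of
$v(I)$. In other words, it is the image of $I \otimes B$ in
$\Ax \otimes B = \Bx$.

Let $\Ax_{<E}$ be the $A$-module spanned by the monomials smaller than
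$\x^E$, and define an ideal of $A$ by
\[
C_E(I) = \{\, c \in A \mid c\,\x^E \in I + \Ax_{<E} \,\}.
\]
We sometimes use the monomial $\x^E$ as the subscript in place of $E$,
and we use the same notation over $B$. The first lemma identifies the
$C_E(I)$ as the {\it coefficient ideals\,} of $\iin{I}$.

\begin{lemma}
\label{coeff}
For any ideal $I \subset \Ax$, we have
$\iin{I} = \bigoplus_E C_E(I)\,\x^E$. Consequently,
$\iin{I}\,\Bx = \iin{I\Bx}$ if and only if
\[
C_E(I)\,B = C_E(I\Bx) \quad \mbox{for every } E.
\]
\end{lemma}

\begin{proof}
A nonzero $c$ lies in $C_E(I)$ exactly when $c\,\x^E = \iin{f}$ for some
$f \in I$. The direct sum is therefore the $A$-span of the initial terms
of $I$. This span is already an ideal, because
$\x^G\,\iin{f} = \iin{\x^G f}$, so it equals $\iin{I}$. For the second
statement, compare
$\iin{I}\,\Bx = \bigoplus_E (C_E(I)B)\,\x^E$ with
$\iin{I\Bx} = \bigoplus_E C_E(I\Bx)\,\x^E$.
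\end{proof}

The second lemma realizes the ideal quotient
$(J:a) = \{ c \in A \mid ca \in J \}$ as a coefficient ideal. When there
are two variables, we name them so that $x > y$.

\begin{lemma}
\label{quot}
Let $a_1,\ldots,a_r \in A$ with $r \geq 1$, let
$J = (a_2,\ldots,a_r) \subset A$, and let
\[
I = (a_1x + y,\; a_2x,\; \ldots,\; a_rx) \subset A[x,y].
\]
Then $C_y(I) = (J : a_1)$.
\end{lemma}

\begin{proof}
Since $I$ is homogeneous and no monomial of degree one is smaller than
$y$, we have $c \in C_y(I)$ if and only if $cy \in I$. The linear forms
in $I$ are the forms $(ca_1 + e)\,x + cy$ with $c \in A$ and $e \in J$.
Thus $cy \in I$ if and only if $ca_1 \in J$.
\end{proof}

\section{Flatness}

We can now prove the theorem of Bayer, Galligo, and Stillman. Besides
the right exactness of tensor products, the only result we quote is the
ideal criterion: $B$ is flat over $A$ if and only if the natural map
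$K \otimes B \rightarrow B$ is injective for each finitely generated
ideal $K \subset A$ (\cite{mat86}, Thm.\ 7.7).

\begin{thm}
\label{main}
For a homomorphism $v: A \rightarrow B$ of commutative rings, these
conditions are equivalent:

(a) $\iin{I}\,\Bx = \iin{I\Bx}$ for every $n$ and every ideal
$I \subset A[x_1,\ldots,x_n]$;

(b) $B$ is flat over $A$.
\end{thm}

\begin{proof}
Assume (b). By the definition of $C_E(I)$, the sequence of $A$-modules
\[
0 \longrightarrow C_E(I) \longrightarrow A
\xrightarrow{\;\cdot\,\x^E\;} \Ax/(I + \Ax_{<E})
\]
is exact. Tensor it with $B$. By right exactness, the last map becomes
\[
B \xrightarrow{\;\cdot\,\x^E\;} \Bx/(I\Bx + \Bx_{<E}).
\]
The kernel of this map is $C_E(I\Bx)$ by definition, and is $C_E(I)B$ by
flatness. Lemma~\ref{coeff} now gives (a).

Conversely, assume (a). Let $K \subset A$ be an ideal, and suppose that
the kernel of $K \otimes B \rightarrow B$ contains an element
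$t \neq 0$. Write $t = \sum_{i=1}^r a_i \otimes b_i$ with $a_i \in K$,
$b_i \in B$, and $r$ as small as possible. Form $I$ and $J$ from the
$a_i$ as in Lemma~\ref{quot}. Because $\sum_i b_i v(a_i) = 0$, we have
\[
b_1 y \;=\; b_1\, v(a_1x+y) + \sum_{i>1} b_i\, v(a_ix) \;\in\; IB[x,y].
\]
By (a) and the two lemmas,
\[
b_1 \in C_y(IB[x,y]) = C_y(I)\,B = (J:a_1)\,B.
\]
Write $b_1 = \sum_j v(c_j)\,d_j$ with $c_j \in (J:a_1)$ and $d_j \in B$.
Each $c_ja_1$ is an $A$-linear combination of $a_2,\ldots,a_r$, so in
$K \otimes B$,
\[
a_1 \otimes b_1 \;=\; \sum_j c_ja_1 \otimes d_j
\;=\; \sum_{i>1} a_i \otimes b_i'
\]
for some $b_i' \in B$. Hence $t = \sum_{i>1} a_i \otimes (b_i + b_i')$.
This contradicts $t \neq 0$ if $r = 1$, and the choice of $r$ if
$r > 1$. Thus $K \otimes B \rightarrow B$ is injective, and (b) follows.
\end{proof}

Condition (a) was applied only to the ideals of Lemma~\ref{quot}, so the
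proof also shows that flatness is detected in degree one.

\begin{corollary}
\label{linear}
$B$ is flat over $A$ if and only if
$\iin{I}\,B[x,y] = \iin{IB[x,y]}$ holds in degree one for every ideal
of the form $I = (a_1x+y,\, a_2x,\, \ldots,\, a_rx)$.
\qed
\end{corollary}

The second variable cannot be dispensed with, even if arbitrary ideals
are allowed:

\begin{example}
Let $k$ be a field, let $A = k[a]/(a^2)$, and let $B = A/(a) = k$. For
$I = (ax+y)$, the ideal $C_y(I) = (0:a) = (a)$ extends to zero in $B$,
whereas $IB[x,y] = (y)$. Thus $B$ is not flat over $A$.

Now let $I \subset A[x]$ be any ideal in one variable, and let
$d \geq 0$. The inclusion $C_d(I)B \subset C_d(IB[x])$ is clear from the
definition. If the larger ideal is nonzero, then $IB[x] = v(I)$ contains
a monic $f \in k[x]$ of degree $d$, so $f + ag \in I$ for some
$g \in k[x]$. Divide to get $g = qf + h$ with $\deg h < d$. Then
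\[
(1 - aq)(f + ag) = f + ah \in I
\]
is monic of degree $d$, so $C_d(I) = A$. The inclusion is therefore an
equality in all cases, and $\iin{I}\,B[x] = \iin{IB[x]}$ by
Lemma~\ref{coeff}.
\end{example}

\begin{thebibliography}{BGS 93}

\bibitem[BGS 93]{bgs93}
D. Bayer, A. Galligo, M. Stillman,
Gr\"obner bases and extension of scalars,
in {\em Computational Algebraic Geometry and Commutative Algebra
(Cortona, 1991)}, Cambridge University Press, 1993;
arXiv:alg-geom/9202021.

\bibitem[Bou 89]{bou89}
N. Bourbaki,
{\em Commutative Algebra, Chapters 1--7},
Springer-Verlag, 1989.

\bibitem[GTZ 88]{gtz88}
P. Gianni, B. Trager, G. Zacharias,
Gr\"obner bases and primary decomposition of polynomial ideals,
{\em J. Symbolic Computation} {\bf 6}, 1988.

\bibitem[Kal 97]{kal97}
M. Kalkbrener,
On the stability of Gr\"obner bases under specializations,
{\em J. Symbolic Computation} {\bf 24}, 1997, pp.\ 51--58.

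\bibitem[Mat 86]{mat86}
H. Matsumura,
{\em Commutative Ring Theory},
Cambridge University Press, 1986.

\bibitem[NS 16]{ns16}
R. Nagpal, A. Snowden,
Gr\"obner-coherent rings and modules,
arXiv:1606.03429, 2016.

\end{thebibliography}

\end{document}
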